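# Robust chaos in opinion-driven disease dynamics with three opinions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Götz et al. coupled an SIS epidemic to a $q$-voter process with bounded confidence and reported numerical evidence of chaos for five or more opinions. We prove that their model is chaotic already for three opinions. For an open set of parameters there is a trapping region in which every solution has a positive maximal Lyapunov exponent, and the attractor has positive topological entropy. With a more general confidence kernel, the same holds for every number of opinions $n\ge3$. We also show that, for every positive rate of spontaneous opinion change, the model has a unique endemic stationary solution above an explicit threshold.

## 1. Introduction

Opinions about protective measures affect the spread of an infection, and infections in turn change opinions. Such feedback can destabilize an endemic equilibrium and produce oscillations [5]. Chaos has been observed numerically when behaviour responds with a delay [6], and strange attractors have been established for a seasonally forced SIR-type system [7].

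Götz, Krüger, Niedzielewski, Pestow, Schäfer and Schneider [1] proposed a model with neither delay nor forcing. It couples SIS dynamics to a $q$-voter process [3] with *Bounded Confidence* (BC) [4]. Their simulations indicate chaos for $n\ge5$ opinions, and they conclude that five opinions are needed. They also show that a simplified system without spontaneous opinion change has no stationary solution, and they expect this to persist when such changes are rare. A later study [2] finds multiple equilibria and limit cycles in a related two-opinion model. To our knowledge, chaos has not been proved for either model.

In this article we give a proof for the model of [1] with $n=3$, keeping its grid, its linear transmission profile and its BC kernel. The chaos is attracting and persists under small changes of all rates, with no periodic windows inside the trapping region. We then extend the result to every $n\ge4$ with a modified kernel.

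The proof locates a double Hopf point with frequency ratio $1:2$, a bifurcation studied in [8, 9]. Near this point the dynamics reduces to a small perturbation of the Shimizu–Morioka system, which has a Lorenz attractor by a theorem of Capiński, Turaev and Zgliczyński [13]. The idea of obtaining robust chaos from this normal form, and from its periodic perturbations, is due to [10, 11, 12]. Our contribution is to find the resonant point in the opinion–epidemics model and to verify its nondegeneracy conditions in closed form.

## 2. Materials and Methods – Model description

### 2.1. Opinion–epidemics model

Let $u_i$ be the fraction of the population with opinion $x_i=(i-\frac12)/n$, so that $\sum_iu_i=1$. Let $z_i$ be the fraction that is infected and has this opinion. With $Z=\sum_iz_i$ and $g_i=au_i^2+\epsilon$, the discretized model of [1] reads

$$
z_i'=\beta_i(u_i-z_i)Z-\gamma z_i,\qquad
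u_i'=\frac1Z\sum_{k=1}^n\rho_{ik}\,(g_iu_kz_k-g_ku_iz_i). \tag{2.1}
$$

Here $\beta_i=\beta^0+(\beta^1-\beta^0)x_i$ is the transmission rate and $\gamma$ is the recovery rate. The rates $a$ and $\epsilon$ govern conformist and spontaneous opinion change. All rates are positive.

The kernel $\rho_{ik}\ge0$ is symmetric. The BC kernel equals $1$ if $|x_i-x_k|\le\tau$ and $0$ otherwise. A kernel is *connected* if the pairs with $\rho_{ik}>0$ form a connected graph.

We call a state *admissible* if $0<z_i<u_i$ for all $i$. The equations do not enforce $z_i<u_i$, so admissibility will be part of our claims.

### 2.2. Stationary solutions

For $Z\ge0$ define

$$
f_i=\frac{\beta_i}{\beta_iZ+\gamma},\qquad u_i(Z)=\sqrt{\frac{c\,\epsilon}{f_i-ac}}, \tag{2.2}
$$

where $c=c(Z)\in(0,\min_if_i/a)$ is fixed by $\sum_iu_i(Z)=1$. The sum increases strictly from $0$ to $\infty$ with $c$, so $c(Z)$ is unique and smooth. Put $\mathcal R=\gamma^{-1}\sum_i\beta_iu_i(0)$.

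**Proposition 2.1.** *Let the kernel be connected. System (2.1) has a stationary solution with $u\ge0$ and $Z>0$ if and only if $\mathcal R>1$. In particular it has one if all $\beta_i>\gamma$. This solution is unique, admissible and independent of the kernel.*

*Proof.* With $\psi_i=u_iz_i/g_i$, the opinion equation becomes

$$
u_i'=Z^{-1}\sum_k\rho_{ik}g_ig_k(\psi_k-\psi_i).
$$

By the maximum principle, stationarity means that all $\psi_i$ are equal. The epidemic equation gives $z_i=Zf_iu_i$. Hence $f_iu_i^2=c(au_i^2+\epsilon)$ for some $c>0$, which is (2.2). The remaining condition is $\Phi(Z):=\sum_if_iu_i(Z)=1$.

We have $df_i/dZ=-f_i^2$. Differentiating (2.2) gives

$$
\frac{du_i}{dZ}=w_i(f_i-\bar f),\qquad w_i=\frac{u_i^3f_i}{2c\epsilon},\qquad \bar f=-\frac1c\frac{dc}{dZ}.
$$

Since $\sum_iu_i=1$, the number $\bar f$ is the $w$-weighted mean of the $f_i$. Using $w_i(f_i-ac)=u_if_i/2$, we obtain

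$$
\frac{d\Phi}{dZ}=\sum_iw_i(f_i-\bar f)^2-\sum_iu_if_i^2
\le\sum_iw_i(f_i-ac)^2-\sum_iu_if_i^2\le-\frac12\sum_iu_if_i^2<0 .
$$

Finally, $\Phi(0)=\mathcal R$, $\Phi(1)<1$ and $z_i/u_i=Zf_i\in(0,1)$. ∎

Thus the non-existence expected in [1] for small $\epsilon$ fails for every $\epsilon>0$.

### 2.3. Analysis methods

**Definition 2.2.** A non-empty open set $\mathcal V$ with compact closure is a *chaotic trapping region* of a flow $\varphi^t$ if:

1. $\varphi^t(\mathcal V)\subset\mathcal V$ for all $t\ge0$, and $\varphi^t(\overline{\mathcal V})\subset\mathcal V$ for some $t>0$;
2. there are $c,\ell>0$ such that $\|D\varphi^t(X)\|\ge ce^{\ell t}$ for all $X\in\mathcal V$ and $t\ge0$.

In such a region every solution has maximal Lyapunov exponent (MLE) at least $\ell$.

We use no simulations. Besides standard centre manifold and normal form theory, we rely on two published theorems. The proof of the first is computer-assisted.

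**Theorem A** (Capiński–Turaev–Zgliczyński [13]; see [14] for the terminology). *For some $\alpha_*,\lambda_*>0$ the Shimizu–Morioka system*

$$
\frac{dw}{dT}=F_*(w):=\bigl(w_2,\ w_1-\lambda_*w_2-w_1w_3,\ -\alpha_*w_3+w_1^2\bigr) \tag{2.3}
$$

*has a pseudohyperbolic Lorenz attractor. In particular, its flow $\Phi^T$ has a bounded, open, forward invariant set $\mathcal D$ with $\Phi^T(\overline{\mathcal D})\subset\mathcal D$ for large $T$. Over $\bigcap_{T\ge0}\Phi^T(\overline{\mathcal D})$ there is a continuous, invariant, dominated splitting $E^{ss}\oplus E^{cu}$ with $\dim E^{cu}=2$, and areas in $E^{cu}$ grow at a uniform exponential rate.*

**Theorem B** (Burguet [15]). *Let $f$ be a $C^\infty$ map of a compact manifold. For Lebesgue-almost every $X$, the measures $\frac1N\sum_{j<N}\delta_{f^jX}$ have a limit point whose entropy is at least $\limsup_j\frac1j\log\|Df^j(X)\|$.*

## 3. Results and Discussion

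**Theorem 3.1.**

**(a)** *Let $n=3$ and take the BC kernel with any $\tau\in[\frac13,\frac23)$. There is a non-empty open set of parameters $(a,\epsilon,\gamma,\beta^0,\beta^1)$, with $a+\epsilon<1$ and $\gamma<\beta^0<\beta^1$, for which (2.1) has a chaotic trapping region whose closure consists of admissible states.*

**(b)** *For every $n\ge4$ the same holds, with a suitable small $\kappa>0$, for the connected nearest-neighbour kernel*

$$
\rho_{12}=\rho_{23}=1,\qquad\rho_{j,j+1}=\kappa\quad(3\le j<n).
$$

**Corollary 3.2.** *For these parameters, $\mathcal A=\bigcap_{t\ge0}\varphi^t(\overline{\mathcal V})$ is a compact invariant set of positive topological entropy that attracts all of $\mathcal V$. The region $\mathcal V$ contains no stable equilibrium and no stable periodic orbit. For Lebesgue-almost every initial state in $\mathcal V$, the empirical measures of the time-one map have a limit point of entropy at least $\ell$.*

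The chaotic parameters lie in a regime of fast opinion change and slow recovery. We choose the time unit so that $\beta_2=1$ and write

$$
\beta_i=1+(i-2)b,\qquad \epsilon=\frac n{2\eta^2},\qquad \gamma=\eta^2\Gamma,\qquad a=n^2\epsilon\,(1+\eta^2m), \tag{3.1}
$$

where $m=2\mu+2\Gamma\langle\beta^{-1}\rangle$ and $\langle\cdot\rangle$ is the mean over the $n$ opinions. The numbers $(b,\mu,\Gamma,\eta)$ and the time unit are local coordinates on the parameter space. We work with small $\eta>0$ and with $(b,\mu,\Gamma)$ near

$$
(b_0,\mu_0,\Gamma_0)=\left(\frac{\sqrt{11}}5,\ \frac{127}{17600},\ \frac{10969}{26400}\right). \tag{3.2}
$$

*Proof of Theorem 3.1.* Proposition A.1 gives three conditions under which a $1:2$ resonant double Hopf point produces chaotic trapping regions for an open set of parameters. Propositions B.1 and C.1 verify these conditions at the endemic stationary solution, for $n=3$ and for $n\ge4$ respectively.

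That solution is admissible by Proposition 2.1, and the trapping region can be taken arbitrarily close to it. Moreover, $\beta^0=1-\frac32b$ is positive at $b_0$, because $9\cdot11<100$. Hence $\gamma<\beta^0<\beta^1$ for small $\eta$. Multiplying all five rates by a small constant only rescales time and ensures $a+\epsilon<1$. ∎

*Proof of Corollary 3.2.* Attraction follows from condition 1 of Definition 2.2. By condition 2, every equilibrium or periodic orbit in $\mathcal V$ is linearly unstable.

Cut off the vector field outside a neighbourhood of $\overline{\mathcal V}$, regard it as a field on a torus, and apply Theorem B to its time-one map. The resulting measures are supported on $\mathcal A$. The variational principle then gives topological entropy at least $\ell$. ∎

### Discussion

Five opinions are not necessary for chaos. This does not conflict with the simulations in [1], where $a$, $\gamma$, $\beta^0$ and $\beta^1$ were held fixed. The mechanism needs two oscillation modes, which three opinions provide. The faster mode saturates on a periodic orbit and excites the slower one parametrically. The slower mode then drains the faster one, and this feedback produces the Lorenz dynamics.

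The kernel in part (b) can also be written as a non-increasing function of distance, if the grid is not equidistant. For small $d$, put $x_i=(i-\frac12)d$ for $i\le3$ and use gaps $\frac32d$ afterwards. Let $\rho=1$ for distances up to $\frac54d$, $\rho=\kappa$ for distances up to $\frac74d$, and $\rho=0$ beyond. The proof is unchanged, since it uses only the positivity of $\beta_4,\dots,\beta_n$.

The theorem has limits. The attractor is small, and the size of the open parameter set is not estimated. This set is far from the values simulated in [1], so we do not certify the particular trajectories shown there.

## 4. Conclusions and Outlook

The opinion–epidemics model of [1] has attracting chaos for an open set of parameters, with only three opinions and without delay or forcing. Its endemic stationary solution is unique and does not depend on the connected confidence kernel.

It remains open whether two opinions suffice and whether chaos occurs for $\epsilon=0$. A proof for the unmodified BC kernel with $n\ge4$, or for a continuum of opinions, is also still missing.

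## Abbreviations

BC: Bounded Confidence. MLE: Maximal Lyapunov Exponent. SIS: Susceptible–Infected–Susceptible.

## Appendix A. Chaos near a 1:2 resonance

Consider a $C^\infty$ family of vector fields with parameters $\pi\in\mathbb R^3$ and further parameters $\pi'$. Suppose that at $(\pi,\pi')=0$ an equilibrium has simple eigenvalues $\pm i\Omega$ and $\pm2i\Omega$, and that all its other eigenvalues have negative real part. Let $\lambda_1,\lambda_2$ be the continuations of $i\Omega,2i\Omega$. Write the normal form on the centre manifold as

$$
\dot A_1=i\Omega A_1+c_1\bar A_1A_2+\cdots,\qquad
\dot A_2=2i\Omega A_2+c_2A_1^2+C|A_2|^2A_2+\cdots,
$$

where the dots denote other terms of degree at least three.

**Proposition A.1.** *Assume that*

- **(H1)** *$\pi\mapsto\bigl(\operatorname{Re}\lambda_1,\operatorname{Re}\lambda_2,\operatorname{Im}(\lambda_1-\lambda_2/2)\bigr)$ has an invertible derivative at $0$;*
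- **(H2)** *$\operatorname{Im}(c_1c_2)\ne0$;*
- **(H3)** *$\operatorname{Re}C<0$.*

*Then, for every neighbourhood of the equilibrium, there are open sets of parameters arbitrarily close to $0$ for which that neighbourhood contains the closure of a chaotic trapping region.*

We first record the cone argument behind the persistence of pseudohyperbolicity [12, 14].

**Lemma A.2.** *There are a non-empty bounded open set $U\subset\mathbb R^3$, a compact set $\mathcal K$ and numbers $T_0,\delta_0,c>0$ with the following property. Let $G$ be a $C^1$ function with $\sup_T\|G(\cdot,T)\|_{C^1(\mathcal K)}\le\delta_0$. Then every solution of $dw/dT=F_*(w)+G(w,T)$ with $w(T_1)\in\overline U$ stays in $\mathcal K$ and satisfies*

$$
w(T_1+T_0)\in U,\qquad \left\|\frac{\partial w(T_1+jT_0)}{\partial w(T_1)}\right\|\ge c\,2^{j/2}\quad(j\ge0).
$$

*Proof.* Let $\mathcal L=\bigcap_T\Phi^T(\overline{\mathcal D})$. Extend the splitting of Theorem A continuously to a neighbourhood of $\mathcal L$, and consider the cones $|e^{ss}|\le|e^{cu}|$.

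A plane in such a cone is a graph of bounded slope over $E^{cu}$. Therefore, for large $T_0$ and at points of $\mathcal L$, the derivative $D\Phi^{T_0}$ maps each cone strictly into the next. It also multiplies the area in every plane of the cone by at least $4$. By continuity, the same holds with factor $3$ on a compact neighbourhood of $\mathcal L$.

Choose $T'$ so large that $U=\Phi^{T'}(\mathcal D)$ has its closure in this neighbourhood. Then $\Phi^{T_0}(\overline U)\subset U$. Let $\mathcal K$ be a compact neighbourhood of $\overline{\mathcal D}$.

By Gronwall's inequality, for small $\delta_0$ all perturbed time-$T_0$ maps are uniformly $C^1$-close to $\Phi^{T_0}$ on $\overline U$. They therefore map $\overline U$ into $U$, preserve the cones and at least double these areas. Iterate, and use that an area factor is at most the square of the norm. ∎

*Proof of Proposition A.1.*

**Step 1: reduction.** By the reduction theorem [16, Section 5.1], a local change of variables of any prescribed finite smoothness brings the family to the form

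$$
\dot A=f(A,\pi,\pi'),\qquad\dot y=\bigl(L+L_1(A,y,\pi,\pi')\bigr)y,
$$

with $A\in\mathbb C^2$, $L$ stable and $L_1(0)=0$. A small open ellipsoid $\mathcal E$ in the $y$-space is strictly forward invariant as long as $A$ and the parameters are small.

Move the equilibrium to $A=0$ and remove the non-resonant terms up to degree six. This gives

$$
\dot A_1=P_1A_1+Q_1\bar A_1A_2+O(|A|^7),\qquad
\dot A_2=P_2A_2+Q_2A_1^2+O(|A|^7).
$$

Here $P_j,Q_j$ are polynomials in $|A_1|^2$, $|A_2|^2$, $A_1^2\bar A_2$ and $\bar A_1^2A_2$, with coefficients depending smoothly on the parameters. We set $\pi'=0$ until Step 4.

**Step 2: choice of parameters.** For small $\delta>0$, a superscript $0$ denotes the value at $A_1=0$, $|A_2|=\delta$. Put

$$
k=|Q_1^0|,\qquad J=|\operatorname{Im}(c_1c_2)|,\qquad\sigma=\operatorname{sign}\operatorname{Im}(c_1c_2),
$$

$$
\nu=\frac{2|\operatorname{Re}C|\,\delta^2}{\alpha_*},\qquad
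\Delta=k\delta-\frac{\nu^2}{2k\delta}\Bigl(1+\frac{\lambda_*^2}4\Bigr).
$$

By (H1) and the implicit function theorem, there is $\pi(\delta)=O(\delta)$ such that

$$
\operatorname{Re}P_2^0=0,\qquad\operatorname{Re}P_1^0=-\tfrac12\lambda_*\nu,\qquad\operatorname{Im}\bigl(P_1^0-\tfrac12P_2^0\bigr)=\sigma\Delta .
$$

**Step 3: rescaling.** Choose $\theta_0$ with $e^{2i\theta_0}=i\sigma Q_1^0/k$. Set $A_2=re^{2i\theta}$ and $A_1=\zeta e^{i(\theta+\theta_0)}$, with $\zeta=p-i\sigma q$. Up to terms $O(\delta^7)$,

$$
\dot\zeta=(P_1-i\dot\theta)\zeta+Q_1e^{-2i\theta_0}r\bar\zeta,\qquad
\dot r+2ir\dot\theta=P_2r+Q_2e^{2i\theta_0}\zeta^2 .
$$

Consider the region $p=O(\delta^{5/2})$, $q=O(\delta^{7/2})$, $r-\delta=O(\delta^3)$. There $P_j-P_j^0$ and $Q_j-Q_j^0$ are $O(\delta^4)$, and $\dot\theta=\Omega_\delta+O(\delta^4)$ with $\Omega_\delta=\frac12\operatorname{Im}P_2^0$. Furthermore,

$$
r\operatorname{Re}P_2=2\delta^2(r-\delta)\operatorname{Re}C+O(\delta^6),\qquad
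\operatorname{Re}\bigl(Q_2e^{2i\theta_0}\zeta^2\bigr)=-\frac Jkp^2+O(\delta^6).
$$

By (H3), we arrive at

$$
\begin{aligned}
\dot p&=-\tfrac12\lambda_*\nu p+(kr+\Delta)q+O(\delta^{13/2}),\\
\dot q&=-\tfrac12\lambda_*\nu q+(kr-\Delta)p+O(\delta^{13/2}),\\
\dot r&=-\alpha_*\nu(r-\delta)-(J/k)\,p^2+O(\delta^6).
\end{aligned}
$$

By (H2) we may define $p_0>0$ through $p_0^2=\nu^3/(2kJ\delta)$. Substitute

$$
p=p_0w_1,\qquad q=\frac{p_0\nu}{2k\delta}\Bigl(w_2+\frac{\lambda_*}2w_1\Bigr),\qquad r=\delta-\frac{\nu^2}{2k^2\delta}w_3,\qquad T=\frac{\nu\theta}{\Omega_\delta}.
$$

The displayed terms of the three equations have orders $\delta^{9/2}$, $\delta^{11/2}$ and $\delta^5$. The result is

$$
\frac{dw}{dT}=F_*(w)+G_\delta(w,T),\qquad \sup_T\|G_\delta(\cdot,T)\|_{C^1(\mathcal K)}=O(\delta),
$$

with $G_\delta$ periodic in $T$. The bound includes derivatives because the truncated equations are rational in $(p,q,r)$, with only powers of $r$ in the denominators. The derivative of the normal form remainder is $O(|A|^6)$.

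**Step 4: conclusion.** Fix $\delta$ so small that this norm is below $\delta_0/2$. Keeping the rescaling fixed, it stays below $\delta_0$ for all parameters in an open neighbourhood of $(\pi(\delta),0)$.

Let $\mathcal U$ be the open set given by $w\in U$, $y\in\mathcal E$ and arbitrary $\theta$. By Lemma A.2, every solution starting in $\overline{\mathcal U}$ returns to $\mathcal U$ within a bounded time. Hence $\mathcal V=\bigcup_{t\ge0}\varphi^t(\mathcal U)$ satisfies condition 1 of Definition 2.2. It is as close to the equilibrium as we wish if $\delta$ and $\mathcal E$ are small.

The derivative in Lemma A.2 is obtained from $D\varphi^t$ by projecting along the flow onto $\theta=\text{const}$ and dropping $y$. These operations are bounded, because $\dot\theta$ is bounded away from zero. Since $T$ grows at a rate comparable to $\nu$, condition 2 follows. ∎

## Appendix B. The resonant point for three opinions

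**Proposition B.1.** *Let $n=3$, $\rho_{12}=\rho_{23}=1$ and $\rho_{13}=0$. For every small $\eta>0$ there is a point $(b,\mu,\Gamma)$, tending to (3.2) as $\eta\to0$, at which the endemic stationary solution satisfies all assumptions of Proposition A.1.*

The proof occupies the rest of this appendix.

### B.1. Scaling

In this subsection $n$ is arbitrary, and the kernel is of nearest-neighbour type with $\rho_j=\rho_{j,j+1}$. In addition to (3.1), put

$$
u_i=\frac{1+\eta X_i}n,\qquad z_i=\frac{1+\eta^2Y_i}n,
$$

and let a dot denote the derivative with respect to $t/\eta$. Then (2.1) becomes exactly

$$
\dot X_i=\frac1Z\sum_k\rho_{ik}G_iG_k(\Psi_k-\Psi_i),\qquad
\dot Y_i=\beta_iZ(X_i-\eta Y_i)-\eta\Gamma(1+\eta^2Y_i),
$$

where $Z=1+\eta^2\langle Y\rangle$ and

$$
G_i=\frac{g_i}{2\epsilon}=1+\eta X_i+O(\eta^2),
$$

$$
\Psi_i=\frac1{\eta^2}\Bigl(\frac{n^2u_iz_i}{G_i}-1\Bigr)=Y_i-\frac{X_i^2+m}2+\frac\eta2(X_i^3-mX_i)+O(\eta^2).
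$$

All these expressions are analytic at $\eta=0$.

At the stationary solution the $\Psi_i$ are equal, $\dot Y=0$ and $\sum_iX_i=0$. In the unknowns $(X/\eta,Y)$, these equations reduce at $\eta=0$ to a nonsingular linear system. The solution is therefore analytic in $\eta$, with

$$
X_i^*=\eta\Gamma\bigl(\beta_i^{-1}-\langle\beta^{-1}\rangle\bigr)+O(\eta^2).
$$

Let $\xi=X-X^*$ and $v=Y-Y^*$. Define $(Dv)_j=v_j-v_{j+1}$, and write $\xi=D^{\top}q$ with $q\in\mathbb R^{n-1}$. Put $B=\operatorname{diag}(\beta_i)$ and $M=\mu I+\Gamma B^{-1}$. With products of vectors taken componentwise, the system is

$$
\begin{gathered}
\dot q_j=-\rho_jW_j(D\tilde\Psi)_j,\qquad \dot v=B\xi-\eta Bv+O(\eta^2),\\
W_j=1+\eta(\xi_j+\xi_{j+1})+O(\eta^2),\qquad
\tilde\Psi=v-\eta M\xi-\tfrac12\xi^2+\tfrac\eta2\xi^3+O(\eta^2).
\end{gathered}\tag{B.1}
$$

### B.2. Eigenvalues and condition (H1)

Now let $n=3$, and set

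$$
K=DBD^\top=\begin{pmatrix}2-b&-1\\-1&2+b\end{pmatrix},\qquad K_2=DB^2D^\top,\qquad \hat M=DMD^\top .
$$

The eigenvalues of $K$ are $\Lambda_{1,2}=2\mp\sqrt{1+b^2}$. Let $e_1=(c,s)$ and $e_2=(-s,c)$ be unit eigenvectors, with $c,s>0$. Matrix entries below refer to this basis.

At $\eta=0$, the Jacobian of (B.1) has the simple eigenvalues $0$ and $\pm i\omega_j$, where $\omega_j=\sqrt{\Lambda_j}$. The zero eigenvalue has right eigenvector $(0,\mathbf 1)$ and left eigenvector $(0,B^{-1}\mathbf 1)$. It therefore moves to

$$
-3\eta\Big/\sum_{i=1}^3\beta_i^{-1}+O(\eta^2)<0 .
$$

For $\lambda\ne0$ we eliminate $v=H(\lambda)\xi$, where $H(\lambda)=(\lambda+\eta B)^{-1}B+O(\eta^2)$. The eigenvalue problem becomes $\mathcal T(\lambda)q=0$, with

$$
\mathcal T(\lambda)=\lambda+\frac K\lambda-\eta\Bigl(\frac{K_2}{\lambda^2}+\hat M\Bigr)+O(\eta^2).
$$

With $R(\Lambda)=K_2/\Lambda-\hat M$, this gives

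$$
\mathcal T(i\omega)=\frac{K-\omega^2+i\eta\omega R(\omega^2)}{i\omega}+O(\eta^2),\qquad
\lambda_j=i\omega_j-\frac\eta2R(\Lambda_j)_{jj}+O(\eta^2). \tag{B.2}
$$

The resonance $\Lambda_2=4\Lambda_1$ holds at $b=b_0$, where $\Lambda_1=\frac45$ and $\Lambda_2=\frac{16}5$. Write $\Omega=\omega_1$, $P=c+s$ and $Q=c-s$. At $b=b_0$ we have

$$
b^2=\tfrac{11}{25},\quad cs=\tfrac5{12},\quad c^2,s^2=\tfrac12\pm\tfrac{5b}{12},\quad P^2=\tfrac{11}6,\quad Q^2=\tfrac16,\quad PQ=\tfrac{5b}6 .
$$

The vectors $\phi_j=D^\top e_j$ are $\phi_1=(c,-Q,-s)$ and $\phi_2=(-s,P,-c)$. They give the following entries.

| Matrix | $11$ | $22$ | $12$ |
|---|---|---|---|
| $DD^\top$ | $7/6$ | $17/6$ | $-5b/6$ |
| $DB^{-1}D^\top$ | $73/28$ | $83/28$ | $-65b/28$ |
| $K_2$ | $131/150$ | $601/150$ | $5b/6$ |

The conditions $R(\Lambda_j)_{jj}=0$ read

$$
\tfrac76\mu+\tfrac{73}{28}\Gamma=\tfrac{131}{120},\qquad
\tfrac{17}6\mu+\tfrac{83}{28}\Gamma=\tfrac{601}{480}.
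$$

This system is nonsingular, and its solution is $(\mu_0,\Gamma_0)$.

The map

$$
(b,\mu,\Gamma)\mapsto\bigl(\eta^{-1}\operatorname{Re}\lambda_1,\ \eta^{-1}\operatorname{Re}\lambda_2,\ \operatorname{Im}(\lambda_1-\lambda_2/2)\bigr)
$$

extends smoothly to $\eta=0$. There its last component depends only on $b$ and has a nonzero derivative, so its Jacobian is invertible. The implicit function theorem gives the resonant point and (H1).

By (B.2), the resonant point satisfies $b=b_0+O(\eta^2)$ and $(\mu,\Gamma)=(\mu_0,\Gamma_0)+O(\eta)$. We may therefore use the values (3.2) in all first-order terms. In particular,

$$
\hat M_{12}=-\tfrac{10249}{10560}\,b,\qquad R(\Lambda_1)_{12}=\tfrac{7083}{3520}\,b,\qquad R(\Lambda_2)_{12}=\tfrac{4333}{3520}\,b .
$$

Up to $O(\eta^2)$, the null vectors of $\mathcal T(i\omega_j)$ are $\tilde e_1=e_1+i\eta\chi_1e_2$ and $\tilde e_2=e_2+i\eta\chi_2e_1$, where

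$$
\chi_1=-\frac{R(\Lambda_1)_{12}}{3\Omega},\qquad\chi_2=\frac{2R(\Lambda_2)_{12}}{3\Omega}.
$$

Since $\mathcal T$ is symmetric to this order, $\tilde e_j^\top$ is the left null vector, without complex conjugation. Moreover,

$$
N_j:=\tilde e_j^\top\mathcal T'(i\omega_j)\tilde e_j=2\bigl(1+i\eta\,\omega_j^{-3}(K_2)_{jj}\bigr)+O(\eta^2).
$$

### B.3. Condition (H2)

Divide the $q$-equation by $W_j$ and move the nonlinear terms to the right. Up to $O(\eta^2)$, they are

$$
\mathcal N=\tfrac12D\xi^2+\eta\,(q_2\dot q_1,\,-q_1\dot q_2)-\tfrac\eta2D\xi^3 ,
$$

where $q_1,q_2$ are the original components of $q$.

To compute the normal form, insert power series in $A_j,\bar A_j$ for $q$ and $v$, starting with $q=A_1\tilde e_1+A_2\tilde e_2+\text{c.c.}$ A non-resonant monomial of frequency $\omega\ne0$ satisfies $\mathcal T(i\omega)q=\mathcal N$.

For a resonant monomial with normal form coefficient $d$ in $\dot A_j$, the vector $v$ gains the term $dH'(i\omega_j)D^\top\tilde e_j$. The left side thus gains $d\,\mathcal T'(i\omega_j)\tilde e_j$. Solvability means that $N_jd$ equals the coefficient of this monomial in $\tilde e_j^\top\mathcal N$.

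Define

$$
\Theta(\mathsf a,\mathsf b,\mathsf c)=\mathsf a_1\mathsf b_2\mathsf c_1-\mathsf a_2\mathsf b_1\mathsf c_2,\qquad \Theta_{jkl}=\Theta(e_j,e_k,e_l),\qquad S_{jkl}=\sum_i(\phi_j\phi_k\phi_l)_i .
$$

Then $\Theta_{jkl}=\Theta_{lkj}$ and $S_{jkl}=\Theta_{jkl}+\Theta_{klj}+\Theta_{ljk}$. The values are

$$
\Theta_{111}=\tfrac5{12}Q,\quad\Theta_{112}=-\tfrac5{12}P,\quad\Theta_{121}=\tfrac7{12}P,
$$

$$
\Theta_{122}=-\tfrac5{12}Q,\quad\Theta_{212}=-\tfrac{17}{12}Q,\quad\Theta_{222}=\tfrac5{12}P,
$$

$$
S_{111}=\tfrac54Q,\quad S_{112}=-\tfrac14P,\quad S_{122}=-\tfrac94Q,\quad S_{222}=\tfrac54P .
$$

The monomials $\bar A_1A_2$ and $A_1^2$ give, up to $O(\eta^2)$,

$$
\begin{aligned}
N_1c_1&=S_{112}+i\eta\bigl[\chi_2S_{111}+\Omega(2\Theta_{112}-\Theta_{121})\bigr],\\
2N_2c_2&=S_{112}+i\eta\bigl[\chi_2S_{111}+2\chi_1S_{122}+2\Omega\,\Theta_{112}\bigr].
\end{aligned}
$$

Hence $c_1c_2\to S_{112}^2/8>0$ as $\eta\to0$. Using $Q/P=1/(5b)$ and $\Omega^2=\frac45$, we find

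$$
\begin{aligned}
\lim_{\eta\to0}\frac{\arg(c_1c_2)}\eta
&=\frac{2\chi_2S_{111}+2\chi_1S_{122}}{S_{112}}+\Omega\,\frac{4\Theta_{112}-\Theta_{121}}{S_{112}}-\frac{8(K_2)_{11}+(K_2)_{22}}{8\Omega^3}\\
&=\frac1\Omega\Bigl(-\frac{107077}{26400}+\frac{36}5-\frac{1649}{960}\Bigr)=\frac{75311}{52800\,\Omega}\ne0 .
\end{aligned}
$$

This proves (H2).

### B.4. Condition (H3)

Set $A_1=0$, $\omega=\omega_2$ and $\phi=\phi_2$. We need the coefficients of $|A_2|^2$ and $A_2^2$, which we mark by superscripts $(0)$ and $(2)$. We keep the symbol $n$ for use in Appendix C.

For $|A_2|^2$, put $\xi^{(0)}=\eta\hat\xi$. At $\eta=0$, the equations obtained from (B.1) reduce to the nonsingular system

$$
\hat\xi=v^{(0)},\qquad D(v^{(0)}-\phi^2)=0,\qquad\sum_i\hat\xi_i=0 .
$$

Thus $v^{(0)}=O(1)$ and

$$
\xi^{(0)}=\eta\bigl(\phi^2-\langle\phi^2\rangle\bigr)+O(\eta^2). \tag{B.3}
$$

In particular, the small fifth eigenvalue does not amplify the $O(\eta^2)$ remainders in the formula for $C$ below.

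For $A_2^2$, define in the basis $e_1,e_2$

$$
f=(S_{122},S_{222}),\quad \tilde f=(S_{112},S_{122}),\quad g=(\Theta_{122},\Theta_{222}),\quad\tilde g=(\Theta_{212},\Theta_{222}),
$$

$$
E=(4\omega^2-K)^{-1}=\operatorname{diag}\bigl(\tfrac1{12},\tfrac5{48}\bigr),\qquad \tilde R=R(4\omega^2).
$$

Up to $O(\eta^2)$, the equation is $\mathcal T(2i\omega)q^{(2)}=\frac12f+i\eta\chi_2\tilde f+i\eta\omega g$. By (B.2),

$$
q^{(2)}=-i\omega Ef+2\eta\bigl(\omega^2E\tilde REf+\omega\chi_2E\tilde f+\omega^2Eg\bigr)+O(\eta^2).
$$

The solvability condition for $|A_2|^2A_2$ is

$$
N_2C=\sum_i\phi_i^2\xi_i^{(0)}+f^\top q^{(2)}+i\eta\omega(2g-\tilde g)^\top q^{(2)}-\frac{3\eta}2\sum_i\phi_i^4+O(\eta^2).
$$

We have $\sum_i\phi_i^2=\frac{17}6$. Since the three entries of $\phi$ sum to zero, $\sum_i\phi_i^4=\frac12(\frac{17}6)^2$. Dividing by $N_2$ and taking real parts gives

$$
\begin{aligned}
\frac{2\operatorname{Re}C}\eta={}&-\Bigl(\frac14+\frac1n\Bigr)\frac{289}{36}+\omega^2(4g-\tilde g)^\top Ef\\
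&+2\omega^2(Ef)^\top\tilde R\,Ef+2\omega\chi_2\tilde f^\top Ef-\frac{(K_2)_{22}}{\omega^2}f^\top Ef+O(\eta).
\end{aligned}\tag{B.4}
$$

Here $Ef=(-\frac3{16}Q,\frac{25}{192}P)$ and $4g-\tilde g=(-\frac14Q,\frac54P)$. The second term therefore equals $\frac{1411}{1440}$. The three terms in the second line are negative:

- The diagonal entries of $\tilde R$ are negative, because $R(\Lambda_j)_{jj}=0$ and $4\omega^2>\Lambda_j$. Its off-diagonal entry is positive, and the components of $Ef$ have opposite signs.
- We have $\chi_2>0$ and $\tilde f^\top Ef=-\frac{63}{256}PQ<0$.
- The matrices $E$ and $K_2$ are positive definite.

Consequently, for any $n$, the right side of (B.4) is less than

$$
-\tfrac{289}{144}+\tfrac{1411}{1440}+O(\eta)<-1+O(\eta).
$$

This proves (H3) and completes the proof of Proposition B.1. ∎

## Appendix C. More than three opinions

**Proposition C.1.** *Let $n\ge4$ and take the kernel of Theorem 3.1(b). For every small $\eta>0$ and all sufficiently small $\kappa>0$, there is a point $(b,\mu,\Gamma)$ near (3.2) at which the endemic stationary solution satisfies all assumptions of Proposition A.1.*

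*Proof.* The stationary solution does not depend on $\kappa$, and (B.1) makes sense at $\kappa=0$.

**The case $\kappa=0$.** The variables $q_3,\dots,q_{n-1}$ are constant. On the invariant subspace where they vanish, we have $\xi_i=0$ and $\dot v_i=-\eta\beta_iv_i+O(\eta^2)$ for $i\ge4$. These $v_i$ enter the other equations only at order $\eta^2$.

The expansions of Sections B.2 and B.3 are therefore unchanged. The additional eigenvalues on this subspace are $-\eta\beta_i+o(\eta)<0$. The full Jacobian has, in addition, a semisimple zero eigenvalue of multiplicity $n-3$.

Fix a small $\eta$. By the implicit function theorem, the resonant point continues to small $\kappa>0$. Conditions (H1) and (H2) persist by continuity.

**The zero eigenvalues.** They become $\kappa\nu+o(\kappa)$, where $\nu$ runs through the eigenvalues of the linearized map

$$
(q_j)_{j\ge3}\mapsto-\bigl((D\tilde\Psi)_j\bigr)_{j\ge3},
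$$

evaluated on the null space of the Jacobian at $\kappa=0$. On this space, $\dot v=0$ gives $v=\eta^{-1}(I+O(\eta))\xi$. Hence

$$
D\tilde\Psi=\eta^{-1}\bigl(DD^\top+O(\eta)\bigr)q,
$$

and the first two components of this vector vanish. The map is thus $-\eta^{-1}(\Sigma+O(\eta))$, where $\Sigma$ is a Schur complement of the positive definite matrix $DD^\top$. Since $\Sigma$ is positive definite, all these eigenvalues move into the left half-plane.

**Condition (H3).** The critical eigenvectors and the coefficient of $A_2^2$ are continuous at $\kappa=0$. For $\kappa>0$, the coefficient of $|A_2|^2$ in $W_j(D\tilde\Psi)_j$ must vanish for every $j$, and this condition does not contain the factor $\rho_j$.

In the limit $\kappa\to0$ we therefore obtain (B.3), with $\phi$ extended by zeros and the mean taken over all $n$ opinions. The equations for $q_j$, $j\ge3$, carry the factor $\kappa$ and drop out of the solvability condition in this limit. Thus $\lim_{\kappa\to0}\operatorname{Re}C$ is given by (B.4), which is negative for every $n$ when $\eta$ is small. ∎
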